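\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\seq}{\coloneqq}
\newcommand{\ul}{\underline}
\newcommand{\im}{\imath}
\newcommand{\jm}{\jmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
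\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nn}{\mathscr{N}}
\newcommand{\bfi}{\boldsymbol{i}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hD}{\widehat{\Delta}_0}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\evt}{\mathrm{ev}_{t=1}}

\title[Braid moves and positivity]
{Braid moves and positivity in quantum Grothendieck rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita, Hernandez, Oh and Oya proved that the quantum Grothendieck ring of a
quantum loop algebra is isomorphic, with its basis of simple $(q,t)$-characters,
to that of the unfolded simply-laced type. As a result, its structure constants
and its Kazhdan--Lusztig polynomials are positive. We give a short proof of this
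theorem which uses no $T$-systems, $R$-matrices or cluster algebra structures.
The definition of the ring makes sense for any infinite word in the vertices of a
simply-laced Dynkin diagram. A computation in three variables shows that a braid
move changes neither the ring nor its standard basis modulo $t$, and the two
rings to be compared come from words related by braid moves. We also deduce the
positivity of the coefficients of the simple $(q,t)$-characters in all types and,
using the Schur--Weyl duality of Kashiwara and Oh, the analog of the
Kazhdan--Lusztig conjecture in types $\mathrm{B}$ and $\mathrm{C}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\fg$ be a complex simple Lie algebra and $U_q(L\fg)$ its quantum loop
algebra, with $q$ generic. The study of the finite-dimensional
$U_q(L\fg)$-modules reduces to that of a monoidal subcategory $\Cc_{\Z,\fg}$
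\cite{HL10}, whose simple objects $L(m)$ are indexed by a set $\cM$ of dominant
monomials. A basic problem is to find their $q$-characters $\chi_q(L(m))$
\cite{FR}.

For simply-laced $\fg$, Nakajima \cite{Nak} solved it by an algorithm of
Kazhdan--Lusztig type. The algorithm takes place in a deformation
$\cK_t(\Cc_{\Z,\fg})$ of the Grothendieck ring, called the quantum Grothendieck
ring \cite{Nak,VV}. Hernandez \cite{H04} constructed this ring for every $\fg$,
inside a quantum torus $\cY_t$. It has a standard basis $\{E_t(m)\}$ and a
canonical basis $\{L_t(m)\}$, whose members are the \emph{simple
$(q,t)$-characters}. The two are related by
\[
E_t(m)=L_t(m)+\sum_{m'<m}P_{m,m'}(t)L_t(m'),\qquad P_{m,m'}(t)\in t\Z[t].
\]

\subsection{}
The following statements hold for simply-laced $\fg$ by the geometry of quiver
varieties \cite{Nak,VV}, and were conjectured in general.

\begin{Conj}[{\cite[Conjecture 7.3]{H04}}]\label{Conj:KL}
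For every $m\in\cM$, the specialization of $L_t(m)$ at $t=1$ is $\chi_q(L(m))$.
\end{Conj}

\begin{Conj}[{cf.\ \cite[Conjecture 1.2]{FHOO}}]\label{Conj:pos}
The following Laurent polynomials in $t^{1/2}$ have non-negative coefficients:
\begin{itemize}
\item[(P1)] the polynomials $P_{m,m'}(t)$;
\item[(P2)] the structure constants of the basis $\{L_t(m)\}$;
\item[(P3)] the coefficients of each $L_t(m)$ in the monomial basis of $\cY_t$.
\end{itemize}
\end{Conj}

The main theorem of Fujita--Hernandez--Oh--Oya \cite[Theorem 1.3]{FHOO}
establishes (P1) and (P2) for every $\fg$, and (P3) and
Conjecture~\ref{Conj:KL} in type $\mathrm B$. The purpose of this paper is to
give a simpler proof. It covers also the later extensions of that theorem in
\cite{FHOO2,FQ} to the following statement.

\begin{Thm}[= Corollary~\ref{Cor:pos} + Theorem~\ref{Thm:P3} +
Theorem~\ref{Thm:KL}]\label{Thm0:main}\hfill
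\begin{enumerate}
\item Conjecture~\ref{Conj:pos} holds for every $\fg$.
\item Conjecture~\ref{Conj:KL} holds for $\fg$ of type $\mathrm B$ or $\mathrm C$.
\end{enumerate}
\end{Thm}

As in \cite{FHOO}, the key is a comparison with the simply-laced Lie algebra
$\sg$ whose Dynkin diagram $\Delta$ unfolds that of $\fg$. Let $\cA_t[N_-]$ be
the quantum unipotent coordinate algebra of $\sg$.

\begin{Thm}[$\doteq$ Theorem~\ref{Thm:Psi} + Theorem~\ref{Thm:HLO}]
\label{Thm0:isom}
Each choice of Q-data for $\sg$ and $\fg$ gives an isomorphism
$\cK_t(\Cc_{\Z,\sg})\simeq\cK_t(\Cc_{\Z,\fg})$ which restricts to a bijection
between the simple $(q,t)$-characters. It intertwines the embeddings of
$\cA_t[N_-]$ into the two rings determined by the Q-data, and these embeddings
send the normalized dual canonical basis to simple $(q,t)$-characters.
\end{Thm}

\subsection{}
The proof in \cite{FHOO} first establishes quantum $T$-systems. It then embeds
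$\cA_t[N_-]$ by matching them with exchange relations of its quantum cluster
structure, extending \cite{HL15,HO}. Next, generalized Schur--Weyl dualities and
the denominators of $R$-matrices are used to find commutation relations between
fundamental $(q,t)$-characters. This leads to a presentation of the ring which
depends only on $\sg$. The results in type $\mathrm B$ require in addition the
functors of \cite{KKO} and the computations of \cite[Section 12]{HO}. The
extension of (P3) to all types in \cite{FHOO2} builds on \cite{FHOO} and on a
monoidal categorification of cluster algebras.

\subsection{}
We work with the definition of the ring. A Q-datum arranges the variables of
$\cY_t$ along a bi-infinite word in the vertices of $\Delta$. The torus, the ring
and the standard basis can all be read off from this word, and the recipe makes
sense for other words. For $\fg$ and for $\sg$ alike, the word is a concatenation
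of reduced words for the longest element of the Weyl group of $\sg$. So it is
enough to understand one braid move $(\im,\jm,\im)\to(\jm,\im,\jm)$. At $t=1$,
this is the change of three variables
\[
Y_1Y_3=Y_2',\qquad Y_2=Y_1'Y_3',\qquad Y_1+Y_2Y_3^{-1}=Y_3'.
\]
The ring is an intersection of subalgebras with explicit generators, and we
simply substitute in the generators. A lemma in rank one removes the
denominators. The substitution preserves all fundamental elements except the
middle one, so the comparison of the standard bases becomes a computation in type
$\mathrm A_2$. This proves Theorem~\ref{Thm0:isom}. Finally, (P3) follows from
(P2) because a monomial with rapidly increasing exponents is the truncation of a
simple $(q,t)$-character.

Besides Hernandez's construction, the proof of Theorem~\ref{Thm0:main}\,(1) uses
two earlier results: (P2) in simply-laced types (Theorem~\ref{Thm:VV}), and the
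fact that a Q-datum spells a reduced word (Theorem~\ref{Thm:Q}). Part (2) is a
statement about modules, and for it we quote the Schur--Weyl duality of
Kashiwara--Oh (Theorem~\ref{Thm:SW}). All of these are also inputs of
\cite{FHOO}. No result of \cite{FHOO} or of later papers is used.

\subsection{}
Several ideas are borrowed. Reduction to type $\mathrm A_2$ is Lusztig's method
for showing that the canonical basis is independent of a reduced word
\cite{L90}. Lemma~\ref{Lem:screen} is a version for words of the description of
$(q,t)$-characters by screening operators \cite{FR,FM,H03,H04}, and truncation
comes from \cite{HL10}. The change of variables above is a cluster mutation. The
closest earlier work is \cite{FHOO2}, where the isomorphisms of \cite{FHOO} are
shown, after their construction, to be composites of such mutations; see also
\cite{LO}. Standard and canonical bases for arbitrary words have been studied
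through triangular bases of cluster algebras \cite{Q1,Q2} and through braid
symmetries of bosonic extensions \cite{KKOP}. What we add is that the invariance
under braid moves can be checked directly on Hernandez's definition, so that it
can replace the presentation and these theories.

Reading coefficients as structure constants is the idea of
\cite[Section 11.2]{FHOO}; Lemma~\ref{Lem:steep} replaces the results on
Kirillov--Reshetikhin modules needed there. The passage to a larger rank in
Section~\ref{ssec:Levi} is due to Fujita--Qin \cite{FQ}, and we include a short
proof of it.

\subsection*{Organization}
Section~\ref{sec:Grot} recalls quantum Grothendieck rings and Q-data.
Section~\ref{sec:words} describes them in terms of words, and
Section~\ref{sec:braid} treats a braid move. In Section~\ref{sec:isom} we prove
Theorem~\ref{Thm0:isom}, (P1) and (P2). Section~\ref{sec:P3} proves (P3), and
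Section~\ref{sec:BC} proves Theorem~\ref{Thm0:main}\,(2).

\subsection*{Convention}
We put $\bA\seq\Z[t^{\pm1/2}]$. Let $\Lambda$ be a free abelian group, written
multiplicatively, with a skew-symmetric bilinear form
$\Nn\colon\Lambda\times\Lambda\to\Z$. Its \emph{quantum torus} is the
$\bA$-algebra with basis $\{\ul m\}_{m\in\Lambda}$ and product
\[
\ul m\;\ul n=t^{\Nn(m,n)/2}\,\ul{mn}.
\]
It is an Ore domain. The \emph{bar involution} is the anti-automorphism fixing
each $\ul m$ and inverting $t^{1/2}$. It extends to the skew field of fractions.

\section{Quantum Grothendieck rings}\label{sec:Grot}

In this section, we fix the notation and state the known results needed for
Theorem~\ref{Thm0:main}\,(1). The normalizations are those of \cite{FHOO}.

\subsection{The quantum torus $\cY_t$}
Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\fg$, $r$ its lacing number
and $h^\vee$ its dual Coxeter number. Let $d_i\in\{1,r\}$ be such that
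$d_ic_{ij}=d_jc_{ji}$. Fix $\epsilon\colon I\to\{0,1\}$ with
$\epsilon_i-\epsilon_j\equiv\min(d_i,d_j)\pmod 2$ for adjacent $i,j$, and set
$\hI\seq\{(i,p)\in I\times\Z\mid p\equiv\epsilon_i \pmod 2\}$. The quantum Cartan
matrix has entries
\[
C_{ii}(z)=z^{d_i}+z^{-d_i},\qquad
C_{ij}(z)=\frac{z^{c_{ij}}-z^{-c_{ij}}}{z-z^{-1}}\quad(i\ne j).
\]
Write $C_{ij}(z)=\sum_uc_{ij}(u)z^u$, and let $\sum_u\tc_{ij}(u)z^u$ be the
expansion at $z=0$ of the $(i,j)$-entry of $C(z)^{-1}$.

On the group of Laurent monomials in the variables $Y_{i,p}$, $(i,p)\in\hI$,
define bilinear forms by
\[
G(Y_{i,p},Y_{j,s})\seq\tc_{ij}(s-p+d_i)-\tc_{ij}(s-p-d_i),\qquad
\Nn(m,n)\seq G(m,n)-G(n,m).
\]
The quantum torus of $\Nn$ is $\cY_t$. (This is the usual formula for $\Nn$,
since $(z^{-d_i}-z^{d_i})(C(z)^{-1})_{ij}$ is symmetric in $i,j$.) For
$(i,p-d_i)\in\hI$, put $A_{i,p}\seq\prod_{j,u}Y_{j,p+u}^{c_{ji}(u)}$. The
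identity $C(z)^{-1}C(z)=1$ gives
\begin{equation}\label{eq:Green}
G(Y_{i,p},A_{j,s})=\delta_{i,j}(\delta_{p,s+d_i}-\delta_{p,s-d_i}),
\qquad G(Y_{i,p},Y_{j,s})=0\quad\text{for }s\ll p.
\end{equation}

A monomial is \emph{dominant} if all its exponents are non-negative, and $\cM$ is
the set of dominant monomials. We write $m\le n$ if $n/m$ is a product of
$A_{i,p}$'s. An element $x$ is \emph{pointed at $m$} if $x-\ul m$ involves only
monomials smaller than $m$. If $x$ and $y$ are pointed at $m$ and $n$, then
\[
x*y\seq t^{-\Nn(m,n)/2}xy
\]
is pointed at $mn$. This product is associative.

\subsection{The standard and canonical bases}
Let $\cK_{i,t}\subset\cY_t$ be the $\bA$-subalgebra generated by the elements
$\ul{Y_{i,p}}+\ul{Y_{i,p}A_{i,p+d_i}^{-1}}$ and by the $\ul{Y_{j,s}}^{\pm1}$ with
$j\neq i$. The quantum Grothendieck ring is
\[
\cK_t=\cK_t(\Cc_{\Z,\fg})\seq\bigcap_{i\in I}\cK_{i,t}.
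\]

\begin{Thm}[{\cite[Theorems 5.11, 6.2, 6.9]{H04}, \cite{H05,FM}}]\label{Thm:H}
\hfill
\begin{enumerate}
\item For $(i,p)\in\hI$, there is an element $F_t(Y_{i,p})\in\cK_t$, pointed at
$Y_{i,p}$, which contains no other dominant monomial. Its specialization at $t=1$
is $\chi_q(L(Y_{i,p}))$.
\item For $m=Y_{i_1,p_1}\cdots Y_{i_s,p_s}$ with $p_1\le\dots\le p_s$, the element
$E_t(m)\seq F_t(Y_{i_1,p_1})*\dots*F_t(Y_{i_s,p_s})$ depends only on $m$. These
elements form an $\bA$-basis of $\cK_t$.
\item For $m\in\cM$, only finitely many $m'\in\cM$ satisfy $m'<m$, and there is a
unique bar-invariant element $L_t(m)$ in $E_t(m)+\sum_{m'<m}t\Z[t]E_t(m')$.
\end{enumerate}
\end{Thm}

The module $\cL^+\seq\bigoplus_mt^{1/2}\Z[t^{1/2}]E_t(m)$ equals
$\bigoplus_mt^{1/2}\Z[t^{1/2}]L_t(m)$, so it has no non-zero bar-invariant
element. Hence
\begin{equation}\label{eq:rec}
\text{$L_t(m)$ is the only bar-invariant element of $E_t(m)+\cL^+$.}
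\end{equation}

\begin{Thm}[{\cite{VV,Nak}; see \cite[Section 5.9]{HL15}}]\label{Thm:VV}
If $\fg$ is simply-laced, the structure constants of $\{L_t(m)\}$ belong to
$\Z_{\ge0}[t^{\pm1/2}]$.
\end{Thm}

\subsection{Q-data}
The \emph{unfolding} of $\fg$ is a simply-laced Dynkin diagram $\Delta$ with an
automorphism $\sigma$ of order $r$. It is the diagram of $\fg$ if $r=1$, and is of
type $\mathrm A_{2n-1}$, $\mathrm D_{n+1}$, $\mathrm E_6$, $\mathrm D_4$ for $\fg$
of type $\mathrm B_n$, $\mathrm C_n$, $\mathrm F_4$, $\mathrm G_2$. The set $I$ is
identified with the set of $\sigma$-orbits in the vertex set $\Delta_0$, the orbit
$i$ having $d_i$ elements. We write $\bar\im$ for the orbit of $\im$, and
$\im\sim\jm$ for adjacency in $\Delta$. Let $\alpha_\im$ and $s_\im$ be the simple
roots and reflections of $\Delta$, with $(\alpha_\im,\alpha_\im)=2$. Let
$w_\circ$ be the longest element of the Weyl group and $\ell$ its length. Define
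$\im^*$ by $w_\circ\alpha_\im=-\alpha_{\im^*}$.

A \emph{Q-datum} for $\fg$ is a triple $\cQ=(\Delta,\sigma,\xi)$, where
$\xi\colon\Delta_0\to\Z$ satisfies $\xi_\im\equiv\epsilon_{\bar\im}\pmod 2$ and:
\begin{itemize}
\item if $\im\sim\jm$ and $d_{\bar\im}=d_{\bar\jm}$, then
$|\xi_\im-\xi_\jm|=d_{\bar\im}$;
\item if $i=\{\im\}$ is adjacent to an orbit $j$ with $d_j=r>1$, then a unique
$\jm\in j$ satisfies both $|\xi_\im-\xi_\jm|=1$ and
$\xi_{\sigma^k\jm}=\xi_\jm-2k$ for $0\le k<r$.
\end{itemize}
The map $(\im,p)\mapsto(\bar\im,p)$ identifies
$\hD\seq\{(\im,p)\mid p\in\xi_\im+2d_{\bar\im}\Z\}$ with $\hI$. Put
\[
\Gamma_\cQ\seq\{(\im,p)\in\hD\mid\xi_{\im^*}-rh^\vee<p\le\xi_\im\},
\qquad \fD(\im,p)\seq(\im^*,p+rh^\vee).
\]

\begin{Thm}[{\cite{OS}, \cite[Section 3]{FO}}]\label{Thm:Q}
The set $\hD$ is the disjoint union of the sets $\fD^a\Gamma_\cQ$, $a\in\Z$. When
the elements $(\im,p)$ of $\Gamma_\cQ$ are listed with $p$ weakly decreasing,
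their first coordinates form a reduced word $\bfw_\cQ$ for $w_\circ$.
\end{Thm}

We denote by $\cM_\cQ$ the set of dominant monomials in the variables indexed by
$\Gamma_\cQ$. It indexes the simple objects of a monoidal subcategory
$\Cc_\cQ\subset\Cc_{\Z,\fg}$.

\section{Quantum tori associated with words}\label{sec:words}

In this section, we repeat Hernandez's definitions for an arbitrary word in the
vertices of a simply-laced Dynkin diagram $\Delta$, and check that $\cK_t$ is a
special case.

\subsection{Words}
A \emph{word} is a sequence $\bfi=(\im_k)_{k\in\Z}$ in $\Delta_0$ in which every
letter occurs infinitely often in both directions. Let $k^+$ be the smallest
$l>k$ with $\im_l=\im_k$. Define elements of the Weyl group by $w_0=1$ and
$w_k=w_{k-1}s_{\im_k}$ for $k\in\Z$, and put $\beta_k\seq w_{k-1}\alpha_{\im_k}$.

We consider Laurent monomials $m=\prod_kY_k^{u_k(m)}$ in variables $Y_k$,
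$k\in\Z$. Put $\wt(m)\seq\sum_ku_k(m)\beta_k$ and
\[
G(Y_k,Y_l)\seq\begin{cases}(\beta_k,\beta_l)&\text{if }k<l,\\
1&\text{if }k=l,\\0&\text{if }k>l,\end{cases}
\qquad\quad
A_l\seq Y_lY_{l^+}\prod_{l<h<l^+,\ \im_h\sim\im_l}Y_h^{-1}.
\]
Let $\cT$ be the quantum torus of $\Nn(m,n)\seq G(m,n)-G(n,m)$, and $\F$ its skew
field of fractions. For an interval $J\subset\Z$, the subtorus $\cT_J$ in the
variables $Y_k$, $k\in J$, depends only on $\bfi|_J$. Dominant monomials, the order
$\le$, pointed elements and the product $*$ are defined as in
Section~\ref{sec:Grot}.

\begin{Lem}\label{Lem:G}
We have $\wt(A_l)=0$ and
\begin{equation}\label{eq:YA}
G(Y_k,A_l)=\delta_{k,l^+}-\delta_{k,l},\qquad
\Nn(Y_k,A_l)=2(\delta_{k,l^+}-\delta_{k,l}).
\end{equation}
The form $G$ is determined by the first formula and by the vanishing of
$G(Y_k,Y_l)$ for $l\ll k$.
\end{Lem}
\begin{proof}
For $l<h<l^+$, the difference $w_h\alpha_{\im_l}-w_{h-1}\alpha_{\im_l}$ is
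$\beta_h$ if $\im_h\sim\im_l$, and $0$ otherwise. Hence
\[
\beta_{l^+}-\sum_{k<h<l^+,\ \im_h\sim\im_l}\beta_h=w_k\alpha_{\im_l}
\qquad(l\le k<l^+).
\]
For $k=l$ the right side is $-\beta_l$. So $\wt(A_l)=0$, and $G(Y_k,A_l)=0$ for
$k<l$. For $l\le k<l^+$ we use $\beta_k=-w_k\alpha_{\im_k}$ and find
$G(Y_k,A_l)=u_k(A_l)-(\alpha_{\im_k},\alpha_{\im_l})=-\delta_{k,l}$. The case
$k\ge l^+$ is clear. The formula for $\Nn$ follows since
$G(m,n)+G(n,m)=(\wt(m),\wt(n))$. Finally, the first formula expresses
$G(Y_k,Y_{l^+})$ through the $G(Y_k,Y_h)$ with $h<l^+$, which gives uniqueness.
\end{proof}

Let $n=\prod_lA_l^{-v_l}$ with $v_l\ge0$ not all zero. The leftmost variable of
$n$ has index $\min\{l\mid v_l>0\}$, the rightmost has index
$\max\{l^+\mid v_l>0\}$, and both have negative exponents. Therefore:
\begin{equation}\label{eq:ends}
\parbox{0.85\textwidth}{if $m$ is supported in an interval $J$ and $mn$ is
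dominant, then $l,l^+\in J$ whenever $v_l>0$.}
\end{equation}
In particular, no dominant monomial is smaller than $Y_k$ or than $1$.

\subsection{A lemma in rank one}
For $\jm\in\Delta_0$, put
\[
Z^\jm_k\seq\begin{cases}\ul{Y_k}+\ul{Y_kA_k^{-1}}&\text{if }\im_k=\jm,\\
\ul{Y_k}&\text{otherwise.}\end{cases}
\]
Let $\cK_\jm\subset\cT$ be the $\bA$-subalgebra generated by all the $Z_k^\jm$ and
by the inverses of those with $\im_k\ne\jm$. Let $\F_\jm\subset\F$ be the skew
subfield generated by $\cK_\jm$. We define
\[
\cK=\cK(\bfi)\seq\bigcap_{\jm\in\Delta_0}\cK_\jm.
\]
A monomial $m$ is \emph{$\jm$-dominant} if $u_k(m)\geq0$ whenever $\im_k=\jm$. In
this case, let $Z^\jm(m)\in\cK_\jm$ be the $*$-product of the
$(Z^\jm_k)^{u_k(m)}$ in increasing order of $k$. It is pointed at $m$.

\begin{Lem}\label{Lem:screen}
Let $J$ be a finite interval. Every $x\in\F_\jm\cap\cT_J$ is an $\bA$-linear
combination of elements $Z^\jm(m)$ all of whose factors lie in $\cT_J$.
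\end{Lem}
\begin{proof}
Choose $e>\max J$ with $\im_e=\jm$, and enlarge the torus by a variable $S_e$ with
$\Nn(Y_k,S_e)=2\delta_{k,e}$. Define monomials $S_l$ for all $l$ with $\im_l=\jm$
by $S_{l^+}=A_lS_l$. Then $\Nn(Y_k,S_l)=2\delta_{k,l}$ by \eqref{eq:YA}. So
$D(x)\seq\sum_l(x\ul{S_l}-\ul{S_l}x)$ is a finite sum for $x\in\cT$. The map $D$
is a derivation, and
\[
D(\ul m)=\sum_{\im_l=\jm}(t^{u_l(m)}-t^{-u_l(m)})\,\ul{mS_l}.
\]
It follows that $D(Z^\jm_k)=0$ for all $k$. An element of $\F_\jm$ is a rational
expression in finitely many $Z^\jm_k$, so it commutes with every large enough
partial sum of $\sum_l\ul{S_l}$. Hence $D$ vanishes on $\F_\jm\cap\cT$.

We prove the assertion for all non-zero $x\in\cT_J$ with $D(x)=0$, by induction on
$|J|$. Let $k=\min J$ and write $x=\sum_a\ul{Y_k}^ax_a$ with
$x_a\in\cT_{J\setminus\{k\}}$. Then
\begin{equation}\label{eq:D}
0=\sum_a\ul{Y_k}^aD(x_a)+\sum_aD(\ul{Y_k}^a)x_a.
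\end{equation}
For $k<l\le e$, the monomial $S_l$ does not involve $Y_k$. So $D(x_a)$ does not
involve $Y_k$. If $\im_k\ne\jm$, the second sum vanishes, each $D(x_a)$ is zero,
and the induction applies.

Let $\im_k=\jm$. Then $D(\ul{Y_k}^a)=(t^a-t^{-a})\ul{Y_k^aS_k}$ has degree $a-1$
in $Y_k$. The lowest degree in \eqref{eq:D} shows that the smallest $a$ with
$x_a\neq0$ is $0$. The highest degree shows that $D(x_a)=0$ for the largest such
$a$. If $k^+\in J$, we apply the induction to this $x_a$ and replace $x$ by
$x-(Z^\jm_k)^ax_a$. This lowers the degree in $Y_k$, so the process ends. If
$k^+\notin J$, then $\jm$ does not occur in $J\setminus\{k\}$. All the $D(x_a)$
then vanish, and \eqref{eq:D} gives $x=x_0$.
\end{proof}

\begin{Cor}\label{Cor:screen}\hfill
\begin{enumerate}
\item We have $\F_\jm\cap\cT=\cK_\jm$.
\item The maximal monomials of an element of $\cK_\jm$ are $\jm$-dominant. In
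particular, an element of $\cK$ without dominant monomials is zero.
\item The leftmost variable occurring in an element of $\cK$ occurs only with
non-negative exponents.
\item For a finite interval $J$, the algebra $\cK\cap\cT_J$ depends only on
$\bfi|_J$.
\end{enumerate}
\end{Cor}
\begin{proof}
Parts (1) and (4) are immediate. Part (2) holds because $Z^\jm(m)$ is pointed at
$m$. For (3), take $J$ starting at the index $k$ of that variable and $\jm=\im_k$.
\end{proof}

\subsection{Fundamental and standard elements}

\begin{Def}
The \emph{fundamental element} $F_k$ is the element of $\cK$ whose only dominant
monomial is $Y_k$, with coefficient $1$. It is unique if it exists. The word
$\bfi$ is \emph{admissible} if $F_k$ exists for all $k$.
\end{Def}

\begin{Lem}\label{Lem:F}
The element $F_k$ is the sum of $\ul{Y_k}+\ul{Y_kA_k^{-1}}$ and of a combination
of monomials $Y_kA_k^{-1}\prod_{l>k}A_l^{-v_l}$ with $v_l\ge0$ not all zero. In
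particular, $F_k-\ul{Y_k}$ involves only the $Y_l$ with $l>k$.
\end{Lem}
\begin{proof}
We apply Corollary~\ref{Cor:screen}\,(2) three times. First, $F_k$ is pointed at
$Y_k$. Second, if $Y_kA_k^{-1}$ occurred in $F_k-Z_k^{\im_k}$, it would be maximal
there without being $\im_k$-dominant. So its coefficient in $F_k$ is $1$. Third,
any other maximal monomial of $F_k-\ul{Y_k}$ would be maximal in $F_k-Z^\jm_k$ for
all $\jm$, hence dominant. So $F_k-\ul{Y_k}$ is pointed at $Y_kA_k^{-1}$. Now
Corollary~\ref{Cor:screen}\,(3) excludes the factors $A_l^{-1}$ with $l<k$, and
then excludes $A_k^{-2}$.
\end{proof}

If $\bfi$ is admissible and $m=Y_{k_1}\cdots Y_{k_s}$ with $k_1\le\dots\le k_s$,
we define the \emph{standard element} $E(m)\seq F_{k_1}*\dots*F_{k_s}$.

Fix $b\in\Z$. Call a monomial \emph{negative beyond $b$} if its rightmost variable
has index greater than $b$ and a negative exponent. Together with
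$\cT_{(-\infty,b]}$, these monomials span a subalgebra of $\cT$, in which they
span an ideal. Let $\cK_{\le b}$ be the intersection of this subalgebra with
$\cK$. Discarding the monomials negative beyond $b$ is an algebra homomorphism,
the \emph{truncation}
\[
\cK_{\le b}\to\cT_{(-\infty,b]},\qquad x\mapsto x_{\le b}.
\]
It keeps all dominant monomials, so it is \emph{injective}. It also commutes with
the bar involution. For $k\le b$ we have $F_k\in\cK_{\le b}$, and $(F_k)_{\le b}$
consists of the terms of $F_k$ involving only $A_l^{-1}$'s with $l^+\le b$.

\begin{Lem}\label{Lem:comm}
Let $\pi$ be a permutation of $\Z$ which preserves the order of any two positions
of $\bfi$ carrying equal or adjacent letters. Define $\bfi'$ by
$\im'_{\pi(k)}=\im_k$. Renaming $Y_k$ as $Y_{\pi(k)}$ identifies the tori, the
algebras $\cK$ and the fundamental elements of the two words. If they are
admissible, then $F_kF_l=F_lF_k$ whenever $k<l$ and $\pi(k)>\pi(l)$, and the
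standard elements are identified as well.
\end{Lem}
\begin{proof}
The renaming identifies the $A_l$, hence the forms $G$ by Lemma~\ref{Lem:G}. This
proves the first claim. Let $k<l$ and $\pi(k)>\pi(l)$. By Lemma~\ref{Lem:F} for
$\bfi'$, each variable $Y_h$ of $(F_k)_{\le l}$ satisfies
$\pi(h)\ge\pi(k)>\pi(l)$, and so $h<l$. Using $\bfi'$ and then $\bfi$, we get
$G(Y_h,Y_l)=0=G(Y_l,Y_h)$. So $(F_k)_{\le l}$ commutes with
$(F_l)_{\le l}=\ul{Y_l}$, and $F_k$ commutes with $F_l$. The two orderings of a
standard element differ only by exchanges of such pairs.
\end{proof}

This applies in particular to a \emph{commutation move}, the exchange of two
consecutive letters which are distinct and not adjacent.

\subsection{The word of a Q-datum}\label{ssec:wordQ}
Let $\cQ$ be a Q-datum for $\fg$. A \emph{reading} is an enumeration
$(\im_k,p_k)_{k\in\Z}$ of $\hD$ such that $k<l\Leftrightarrow p_k<p_l$ whenever
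$\im_k$ and $\im_l$ are equal or adjacent. Adjacent letters never have the same
$p$, so an enumeration with $p_k$ weakly increasing is a reading.

\begin{Prop}\label{Prop:read}
Let $\bfi=(\im_k)$ be the word of a reading, and put $Y_k=Y_{\bar\im_k,p_k}$. Then
$\cT=\cY_t$ and $\cK_t\subset\cK(\bfi)$. The word $\bfi$ is admissible,
$F_k=F_t(Y_k)$, and $E(m)=E_t(m)$ for all $m\in\cM$.
\end{Prop}
\begin{proof}
Let $(\im,p)=(\im_k,p_k)$ and $i=\bar\im$. The position $k^+$ corresponds to
$(\im,p+2d_i)$. For $j\in I$ adjacent to $i$, consider the $(\jm,s)\in\hD$ with
$\jm\in j$, $\jm\sim\im$ and $p<s<p+2d_i$. If $d_i\le d_j$, there is exactly one,
and $s=p+d_i$. If $d_i>d_j$, there is one for each $s=p+1,p+3,\dots,p+2r-1$. Hence
$A_k=A_{i,p+d_i}$. By \eqref{eq:Green} and Lemma~\ref{Lem:G}, the two forms $G$
agree, so $\cT=\cY_t$.

No two vertices in a $\sigma$-orbit are adjacent, so the generators of $\cK_{i,t}$
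lie in $\cK_\im$ for each $\im\in i$. Thus $\cK_t\subset\cK(\bfi)$, and $F_t(Y_k)$
is the fundamental element. The equality $E(m)=E_t(m)$ is the definition when $p_k$
is weakly increasing. It follows for all readings by Lemma~\ref{Lem:comm}.
\end{proof}

We shall use the following reading. List $\Gamma_\cQ$ in the positions
$1,\dots,\ell$, in the order opposite to that of $\bfw_\cQ$, and put
$(\im_{k+\ell},p_{k+\ell})=\fD(\im_k,p_k)$ for all $k$. We call the intervals
$(a\ell,(a+1)\ell]$ \emph{blocks}. The condition for a reading is clear inside a
block. For positions $k<l$ in different blocks, we may apply a power of $\fD$ and
assume $k\le\ell<l$. The definition of a Q-datum gives
$\xi_\im<\xi_\jm+2d_{\bar\jm}$ for equal or adjacent $\im,\jm$, whence
$p_k\le\xi_{\im_k}<\xi_{\im_l}+2d_{\bar\im_l}\le p_l$, as required.

Denote the resulting word by $\bfi_\cQ$. By Theorem~\ref{Thm:Q}, \emph{each block
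of $\bfi_\cQ$ is a reduced word for $w_\circ$}. Since $\im_{k+\ell}=\im_k^*$, the
shift $Y_k\mapsto Y_{k+\ell}$ is an automorphism $\fD_t$ of $\cY_t$ preserving the
standard basis.

\section{Braid moves}\label{sec:braid}

In this section, $\bfi$ and $\bfi'$ are two words which differ only in three
consecutive positions. After renumbering,
\[
(\im_1,\im_2,\im_3)=(\im,\jm,\im),\qquad(\im'_1,\im'_2,\im'_3)=(\jm,\im,\jm),
\qquad\im\sim\jm.
\]
Objects attached to $\bfi'$ carry a prime. The variables with index $1,2,3$ are
called \emph{inner}, and the others \emph{outer}. We write $Y_k'=Y_k$ for the outer
ones.

\subsection{The change of variables}
We have $\beta_2=\beta_1+\beta_3$ and
$(\beta'_1,\beta'_2,\beta'_3)=(\beta_3,\beta_2,\beta_1)$, and the other roots are
unchanged. Thus $\Nn(Y_1,Y_2)=\Nn(Y_2,Y_3)=1$ and $\Nn(Y_1,Y_3)=-1$, and likewise
in $\cT'$. Define four elements in each torus by the following table.
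\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&X&X'&y&y'\\\hline
\text{in }\cT&\ul{Y_2}&\ul{Y_1Y_3}&\ul{Y_3}&\ul{Y_1}+\ul{Y_2Y_3^{-1}}\\
\text{in }\cT'&\ul{Y'_1Y'_3}&\ul{Y'_2}&\ul{Y'_1}+\ul{Y'_2Y_3'^{-1}}&\ul{Y'_3}
\end{array}
\]
In $\cT$, direct multiplication gives $XX'=X'X$ and
\begin{equation}\label{eq:A2}
\begin{aligned}
Xy&=t\,yX,&\quad yX'&=t\,X'y,&\quad t^{1/2}yy'&=X+tX',\\
X'y'&=t\,y'X',&y'X&=t\,Xy',&t^{1/2}y'y&=X'+tX.
\end{aligned}
\end{equation}
This system is symmetric under exchanging primed and unprimed letters, so it holds
in $\cT'$ too. In both tori the four elements have weights
$\beta_2,\beta_2,\beta_3,\beta_1$, so they commute in the same way with the outer
variables.

Now $\cT$ is the quantum torus on $X,X',y$ and the outer variables. In $\cT'$ these
elements are pointed at multiplicatively independent monomials. We obtain an
embedding $\F\to\F'$. It sends $y'$ to $y'$ by \eqref{eq:A2}, so it is an
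isomorphism. It commutes with the bar involution, because the generators are
bar-invariant on both sides. \emph{From now on we identify $\F$ with $\F'$.}

Write a monomial as $nm$ with $n$ outer and $m$ inner. Then $\ul{nm}$ differs from
$\ul n\,\ul m$ by a power of $t^{1/2}$ which depends only on $n$ and $\wt(m)$, in
the same way in both tori. So a homogeneous linear relation between inner monomials
of $\cT$ and $\cT'$ remains true when $n$ is inserted in each term.

\begin{Prop}\label{Prop:K}
We have $\cK=\cK'$.
\end{Prop}
\begin{proof}
Let $\kappa\in\Delta_0\setminus\{\im,\jm\}$ and $\im_l=\kappa$. The inner variables
enter $A_l$ only through $Y_1Y_3$ and $Y_2$, and they enter $A'_l$ in the same way
through $Y'_2$ and $Y'_1Y'_3$. So $Z_l^\kappa=Z_l'^\kappa$. The inner variables of
the two tori generate the same skew field, hence $\F_\kappa=\F'_\kappa$.

Next consider the letter $\im$, which we omit as a superscript. Let $h$ be the
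position with $h^+=1$ in $\bfi$. There are outer monomials $n_1,n_2$ such that
\begin{align*}
Z_h&=\ul{Y_h}+\ul{n_1Y_1^{-1}},&Z_3&=\ul{Y_3}+\ul{n_2},\\
Z'_h&=\ul{Y_h}+\ul{n_1Y'_1Y_2'^{-1}},&Z'_2&=\ul{Y'_2}+\ul{n_2Y'_3},
\end{align*}
and $n_1$ involves only positions with letters adjacent to $\im$. We have
$\ul{Y_1^{-1}}=t^{1/2}yX'^{-1}=\ul{Y'_1Y_2'^{-1}}+\ul{Y_3'^{-1}}$ and
$\Nn(Y'_3,A'_2)=0$. Therefore, with $*$ taken in $\cT'$,
\begin{equation}\label{eq:gens}
\begin{aligned}
Z_1&=\ul{Y'_3},&\qquad Z_h&=Z'_h+\ul{n_1Y_3'^{-1}},\\
\ul{Y_2}&=\ul{Y'_1Y'_3},&Z_3&=\ul{Y'_1}+Z'_2*\ul{Y_3'^{-1}}.
\end{aligned}
\end{equation}
The remaining generators of $\cK_\im$ and $\cK'_\im$ are the same. Since
$\ul{Y'_1}$ and $\ul{Y'_3}$ are invertible in $\cK'_\im$, we get
$\cK_\im\subset\cK'_\im$. Solving \eqref{eq:gens} in turn for $\ul{Y'_3}$,
$\ul{Y'_1}$, $Z'_h$ and $Z'_2$ gives $\F_\im=\F'_\im$. By symmetry,
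$\F_\jm=\F'_\jm$.

Thus $\cK\subset\cK'_\im\subset\cT'$, and $\cK\subset\F'_\kappa$ for every
$\kappa\in\Delta_0$. Corollary~\ref{Cor:screen}\,(1) gives $\cK\subset\cK'$. The
other inclusion follows by symmetry.
\end{proof}

\subsection{Fundamental elements}
Grade both tori by giving $\ul{nm}$ the degree $(n,\wt(m))$, for $n$ outer and $m$
inner. \emph{An element $x\in\cT\cap\cT'$ has the same homogeneous components in
both tori.} Indeed, for large $a$, the element $y^ax$ is a combination of monomials
in $y$, $X^{\pm1}$, $X'^{\pm1}$ and the outer variables and their inverses. These
have the same degree in both tori, and so does $y$. In particular
$\cK_{\le3}=\cK'_{\le3}$, and the two truncations agree, since they are defined in
terms of outer parts.

\begin{Prop}\label{Prop:F}
If $\bfi$ is admissible, so is $\bfi'$. We have $F'_k=F_k$ for
$k\notin\{1,2,3\}$, and
\[
F'_1=F_3,\qquad F'_2=t^{1/2}F_1F_3-tF_2,\qquad F'_3=F_1.
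\]
Moreover,
\begin{equation}\label{eq:mid}
(t-t^{-1})F_2=t^{1/2}F_1F_3-t^{-1/2}F_3F_1,\qquad F_1F_2=tF_2F_1.
\end{equation}
\end{Prop}
\begin{proof}
The proposed elements lie in $\cK'$ by Proposition~\ref{Prop:K}, so we only have to
find their dominant monomials in $\cT'$. For $k>3$, the element $F_k$ involves only
outer variables, and there is nothing to do.

By Lemma~\ref{Lem:F}, the truncations at $3$ of $F_1,F_2,F_3$ are $y',X,y$. So
\eqref{eq:A2} gives \eqref{eq:mid}. It also shows that the proposed
$F'_1,F'_2,F'_3$ have truncations $y,X',y'$. In $\cT'$, the only dominant monomials
of these are $Y'_1,Y'_2,Y'_3$ respectively.

Let $k<1$. Suppose that a component of $F_k$, of degree $(n,\gamma)$, contains a
dominant monomial in $\cT'$. Then $n$ is dominant and
$\gamma\in\Z_{\ge0}\beta_1+\Z_{\ge0}\beta_3$. Let $Y_k\prod_lA_l^{-v_l}$ be any
monomial of this component in $\cT$. As $n$ is dominant, $v_l=0$ for $l^+>3$. For
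$l^+=1,2,3$, the inner part of $A_l^{-1}$ is $Y_1^{-1}$, $Y_1Y_2^{-1}$, $A_1^{-1}$,
of weight $-\beta_1$, $-\beta_3$, $0$. The condition on $\gamma$ thus forces
$v_l=0$ for $l^+\in\{1,2\}$. So $n=Y_k\prod_{l^+\le0}A_l^{-v_l}$, and these
exponents vanish by \eqref{eq:ends}. The monomial is therefore $Y_kA_1^{-v_1}$, and
$v_1=0$ by Lemma~\ref{Lem:F}. Hence the component is $\ul{Y_k}$.
\end{proof}

\begin{Ex}
For $\fg$ of type $\mathrm B_2$, there is a reading with
$(\im_0,\dots,\im_6)=(1,2,3,2,1,2,3)$ in type $\mathrm A_3$. The $(q,t)$-character
of the five-dimensional module loses one term under the braid move:
\begin{align*}
F_0&=\ul{Y_0}+\ul{Y_1Y_3Y_4^{-1}}+\ul{Y_1Y_5^{-1}}+\ul{Y_2Y_3^{-1}Y_5^{-1}}
+\ul{Y_6^{-1}}\\
&=\ul{Y_0}+\ul{Y'_2Y_4^{-1}}+\ul{Y'_3Y_5^{-1}}+\ul{Y_6^{-1}}.
\end{align*}
\end{Ex}

\subsection{Standard elements}

\begin{Prop}\label{Prop:E}
Let $\bfi$ be admissible. For every dominant monomial $m$ of $\cT$, there is a
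dominant monomial $m'$ of $\cT'$ such that
\[
E(m)\in E'(m')+\sum_nt\Z[t]E'(n).
\]
Here $m'$ and the dominant monomials $n$ have the same degree as $m$.
\end{Prop}
\begin{proof}
Write $m=m_-m_0m_+$, where the factors are supported in the positions less than
$1$, in $[1,3]$, and greater than $3$. Then $E(m)$ is $E(m_-)E(m_0)E(m_+)$ times a
power of $t^{1/2}$ depending only on the weights of the three factors. The same
holds for $\bfi'$, and $E(m_\pm)=E'(m_\pm)$ by Proposition~\ref{Prop:F}. So we may
assume that $m=Y_1^{u_1}Y_2^{u_2}Y_3^{u_3}$. By injectivity of the truncation, we
may replace $E(m)$ by $e(m)\seq E(m)_{\le3}=y'^{u_1}*X^{u_2}*y^{u_3}$.

Let $\mathcal C$ be the set of products $X^aX'^by^c$ and $X^aX'^by'^c$ with
$a,b,c\ge0$, each multiplied by the power of $t^{1/2}$ that makes it bar-invariant.
This set is defined symmetrically in the two words. In $\cT$, exactly one element
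$c(m)\in\mathcal C$ is pointed at $m$. If $u_1\ge u_3$, it is of the second form.
If $u_1\le u_3$, it is $\ul m$. Since $y'=\ul{Y_1}+\ul{Y_1A_1^{-1}}$, formula
\eqref{eq:YA} gives
\[
y'*c(m)=\begin{cases}c(Y_1m)&\text{if }u_1\ge u_3,\\
c(Y_1m)+t^{u_3-u_1}c(Y_1mA_1^{-1})&\text{if }u_1<u_3.\end{cases}
\]
We have $e(m)=c(m)$ if $u_1=0$, and $e(Y_1m)=t^{-\Nn(Y_1,m)/2}y'e(m)$. Also
\[
t^{-\Nn(Y_1,m)/2}y'c(mA_1^{-v})=t^v\,y'*c(mA_1^{-v}).
\]
By induction on $u_1$, we conclude that
$e(m)\in c(m)+\sum_{v\ge1}t\Z[t]c(mA_1^{-v})$.

Thus, in each weight, the finitely many $e(m)$ span the same free $\Z[t]$-module as
the elements of $\mathcal C$, and the two bases agree modulo $t$. By symmetry, the
same is true of the $E'(n)_{\le3}$. This proves the assertion.
\end{proof}

\section{Isomorphisms among quantum Grothendieck rings}\label{sec:isom}

In this section, we compose braid moves to prove Theorem~\ref{Thm0:isom}. By a
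\emph{move} we mean a commutation move or a braid move. Recall that any two reduced
words for $w_\circ$ are related by a finite sequence of moves.

\subsection{The isomorphisms}
Let $\cQ$ and $\cQ'$ be Q-data for $\fg$ and $\fg'$ with the same diagram $\Delta$.
Primes now refer to $\fg'$ and to the word $\bfi_{\cQ'}$.

\begin{Thm}\label{Thm:Psi}
There is an $\bA$-algebra isomorphism $\Psi\colon\cK_t\to\cK'_t$ which commutes
with $\fD_t$ and the bar involution, and which maps $\{L_t(m)\}$ bijectively onto
$\{L'_t(m)\}$.
\end{Thm}
\begin{proof}
Choose a sequence of moves taking the block $[1,\ell]$ of $\bfi_\cQ$ to that of
$\bfi_{\cQ'}$. Transport it to every other block by the shift and the involution
$\im\mapsto\im^*$. Let $\bfi^a$ be the word obtained by performing these moves in
the blocks contained in $J_a\seq(-a\ell,a\ell]$. It is admissible by
Propositions~\ref{Prop:read} and~\ref{Prop:F} and Lemma~\ref{Lem:comm}, and it
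agrees with $\bfi_{\cQ'}$ on $J_a$.

A move changes only the variables in its own block. So the moves in $J_a$ give an
isomorphism between the skew fields of fractions of $\cT_{J_a}$ and $\cT'_{J_a}$,
and these isomorphisms extend one another. Their union is an isomorphism
$\Psi\colon\F\to\F'$ commuting with $\fD_t$ and the bar involution.

Let $m$ be a dominant monomial supported in $J_a$. By Proposition~\ref{Prop:E} and
Lemma~\ref{Lem:comm}, the moves in $J_a$ send $E_t(m)$ to a finite sum
\[
E^a(m')+\sum_nc_n(t)E^a(n),\qquad c_n(t)\in t\Z[t],
\]
of standard elements of $\bfi^a$, with $m'$ and $n$ supported in $J_a$. For
$b\ge a$ and $k\in J_a$, the further moves in $J_b$ send the fundamental element
$F^a_k$ of $\bfi^a$ to $F^b_k$. Take $b$ so large that $E_t(m)\in\cT_{J_b}$ and
$F'_k\in\cT'_{J_b}$ for all $k\in J_a$. Then $F^b_k=F'_k$ for these $k$, by
Corollary~\ref{Cor:screen}\,(4) and uniqueness. Hence
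\[
\Psi(E_t(m))=E'_t(m')+\sum_nc_n(t)E'_t(n).
\]
So $\Psi(\cK_t)\subset\cK'_t$, and reversing the moves gives equality. Moreover,
$\Psi(L_t(m))$ is a bar-invariant element of $E'_t(m')+\cL'^+$, so it equals
$L'_t(m')$ by \eqref{eq:rec}. An isomorphism which maps one basis into another maps
it onto the other.
\end{proof}

\begin{Cor}\label{Cor:pos}
The statements {\rm(P1)} and {\rm(P2)} hold for every $\fg$.
\end{Cor}
\begin{proof}
Theorem~\ref{Thm:Psi} with $\fg'=\sg$ and Theorem~\ref{Thm:VV} give (P2). Up to a
power of $t^{1/2}$, the element $E_t(m)$ is a product of elements
$F_t(Y_{i,p})=L_t(Y_{i,p})$. So (P2) implies (P1).
\end{proof}

\subsection{The quantum unipotent coordinate algebra}
A reduced word $\bfw=(\jm_1,\dots,\jm_\ell)$ for $w_\circ$ labels its positions by
the positive roots $\gamma_k=s_{\jm_1}\cdots s_{\jm_{k-1}}\alpha_{\jm_k}$. Let
$f^{\bfw}_\gamma\in\cA_t[N_-]$ be the corresponding dual root vectors, normalized
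to be bar-invariant. We recall three standard facts; see \cite{L90},
\cite[Part VI]{L93} and \cite[Theorem 4.29]{Ki}.
\begin{itemize}
\item[(a)] The element $x_\im\seq f^{\bfw}_{\alpha_\im}$ does not depend on $\bfw$.
The algebra $\Q(t^{1/2})\otimes_\bA\cA_t[N_-]$ is presented by the generators
$x_\im$ and the relations
\begin{align*}
x_\im x_\jm&=x_\jm x_\im&&(\im\not\sim\jm),\\
x_\im^2x_\jm+x_\jm x_\im^2&=(t+t^{-1})x_\im x_\jm x_\im&&(\im\sim\jm).
\end{align*}
\item[(b)] A move leaves $f_\gamma$ unchanged unless it is a braid move with
$\gamma=\gamma_k$ in the middle. If $k$ is such a middle position, then
\[
(t-t^{-1})f_{\gamma_k}=t^{1/2}f_{\gamma_{k+1}}f_{\gamma_{k-1}}
-t^{-1/2}f_{\gamma_{k-1}}f_{\gamma_{k+1}}.
\]
\item[(c)] The normalized dual PBW monomials
\[
f^{\bfw}(\bfc)\seq t^{-\frac12\sum_{k<l}c_kc_l(\gamma_k,\gamma_l)}
f_{\gamma_\ell}^{c_\ell}\cdots f_{\gamma_1}^{c_1},\qquad\bfc\in\Z_{\ge0}^\ell,
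\]
form an $\bA$-basis of $\cA_t[N_-]$. The normalized dual canonical basis consists
of one bar-invariant element of $f^{\bfw}(\bfc)+\sum_{\bfc'}t\Z[t]f^{\bfw}(\bfc')$
for each $\bfc$.
\end{itemize}
The word $\bfw_\cQ$ labels $\Gamma_\cQ$ by the positive roots. Let $F_\gamma$ be the
fundamental element at the vertex labeled $\gamma$.

\begin{Thm}\label{Thm:HLO}
There is an embedding $\Phi_\cQ\colon\cA_t[N_-]\to\cK_t$ with
$\Phi_\cQ(f^{\bfw_\cQ}_\gamma)=F_\gamma$ for all $\gamma$. It maps the normalized
dual PBW basis onto $\{E_t(m)\}_{m\in\cM_\cQ}$, and the normalized dual canonical
basis onto $\{L_t(m)\}_{m\in\cM_\cQ}$. In Theorem~\ref{Thm:Psi}, we have
$\Psi\circ\Phi_\cQ=\Phi_{\cQ'}$.
\end{Thm}
\begin{proof}
Apply any sequence of moves to the block $[1,\ell]$ of $\bfi_\cQ$. The new block,
read backwards, is a reduced word $\bfw$, so its fundamental elements are again
labeled by positive roots. By Lemma~\ref{Lem:comm} and Proposition~\ref{Prop:F},
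these elements $F_\gamma$ obey rule (b).

The middle root of a braid move is the sum of the other two, so $F_{\alpha_\im}$
never changes. For $\im\ne\jm$, we can reach a word $\bfw$ beginning with
$(\im,\jm)$ if $\im\not\sim\jm$, or with $(\jm,\im,\jm)$ if $\im\sim\jm$. Then
Lemma~\ref{Lem:comm}, or the two equations \eqref{eq:mid}, give the relations in
(a). So $x_\im\mapsto F_{\alpha_\im}$ defines a homomorphism $\Phi_\cQ$ over
$\Q(t^{1/2})$. It commutes with the bar involution, since $F_{\alpha_\im}$ is a
simple $(q,t)$-character.

We claim that $\Phi_\cQ(f^{\bfw}_\gamma)=F_\gamma$ after any sequence of moves, and
argue by induction on the height of $\gamma$. Let $\gamma=\alpha+\beta$ with
$\alpha,\beta$ positive roots. Continue with moves until the order of all the roots
is reversed. At some step $\alpha$ and $\beta$ are exchanged. They are not
orthogonal, so this step is a braid move with middle root $\gamma$. Neither side of
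the claim changes before the first time that $\gamma$ is a middle root. At that
time, (b) expresses both sides in the same way through roots of smaller height.
This proves the claim.

For $\bfi_\cQ$ we have $\gamma_{\ell+1-k}=-w_\circ\beta_k$, so the inner products
of the $\gamma$'s and of the $\beta$'s agree. Hence $\Phi_\cQ$ maps the
$f^{\bfw_\cQ}(\bfc)$ bijectively to the $E_t(m)$ with $m\in\cM_\cQ$. The assertion
on canonical bases follows from (c) and \eqref{eq:rec}. Finally,
$\Psi(F_{\alpha_\im})=F'_{\alpha_\im}$, which gives the last assertion.
\end{proof}

\begin{Rem}
The algebra $\cK_t$ is generated by the translates of the image of $\Phi_\cQ$ under
the powers of $\fD_t$. So $\Psi$ does not depend on the chosen moves, and it is the
isomorphism of \cite[Section 10.3]{FHOO}.
\end{Rem}

\section{Positivity of the simple $(q,t)$-characters}\label{sec:P3}

In this section, we deduce (P3) from (P2). We fix a reading for $\fg$ and an
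interval $[1,b]$.

\subsection{Steep monomials}
Choose an integer $K\ge2$ such that every term $c\,\ul n$ of $F_1,\dots,F_b$
satisfies $c\in t^{2-K}\Z[t^{1/2}]$ and $|u_l(n)|<K$ for all $l$. For a monomial $m$
supported in $[1,b]$, put
\[
\phi_l(m)\seq u_l(m)-\sum_{1\le h<l}K^{l-h}u_h(m)\qquad(1\le l\le b).
\]
We call $m$ \emph{steep} if $\phi_l(m)\ge0$ for all $l$. A steep monomial is
dominant, and $L_t(m)\in\cK_{\le b}$ by \eqref{eq:ends}.

\begin{Lem}\label{Lem:steep}
If $m$ is steep, then $L_t(m)_{\le b}=\ul m$.
\end{Lem}
\begin{proof}
We use induction on $(u_1(m),\dots,u_b(m))\in\Z_{\ge0}^b$ in the lexicographic
order. The case $m=1$ is clear. Otherwise let $Y_k$ be the leftmost variable of $m$,
and write
\[
m=Y_km',\qquad(F_k)_{\le b}=\ul{Y_k}+\sum_nc_n\,\ul n.
\]
By Lemma~\ref{Lem:F}, each $n$ is supported in $(k,b]$. For $l>k$ we get
\[
\phi_l(nm')\ge\phi_l(m)+K^{l-k}-(K-1)(1+K+\dots+K^{l-k-1})>0.
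\]
So $nm'$ is steep, and so is $m'$. Both precede $m$, so the induction hypothesis
applies to them.

Write $n=Y_k\prod_lA_l^{-v_l}$, where $v_k=1$ and $k\le l<l^+\le b$. By
\eqref{eq:YA},
\[
(F_k)_{\le b}*\ul{m'}=\ul m+\sum_nc_nt^{e_n}\,\ul{nm'},\qquad
e_n=\sum_lv_l\bigl(u_{l^+}(m')-u_l(m')\bigr).
\]
Since $m$ is steep, we have $u_l(m)\ge1$ and $u_{l^+}(m)\ge Ku_l(m)$ for these $l$.
Hence $e_n\ge K-1$, and $c_nt^{e_n}\in t\Z[t^{1/2}]$. The element
\[
x\seq F_k*L_t(m')-\sum_nc_nt^{e_n}L_t(nm')
\]
has truncation $\ul m$, so it is bar-invariant. The subtracted sum lies in $\cL^+$.

It remains to see that $F_k*L_t(m')\in E_t(m)+\cL^+$, for then $x=L_t(m)$ by
\eqref{eq:rec}. Let $m''=m'\prod_lA_l^{-v_l}\le m'$ be dominant. By
\eqref{eq:ends}, it is supported in $[k,b]$, and $v_l=0$ for $l<k$. So
\eqref{eq:YA} gives
\[
t^{-\Nn(Y_k,m')/2}F_kE_t(m'')=t^{v_k}E_t(Y_km''),
\]
and we conclude by Theorem~\ref{Thm:H}\,(3).
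\end{proof}

\subsection{Coefficients as structure constants}

\begin{Thm}\label{Thm:P3}
The statement {\rm(P3)} holds for every $\fg$.
\end{Thm}
\begin{proof}
Write $L_t(m)=\sum_na_n\ul n$. After shifting the numbering, we may assume that all
the monomials $n$ are supported in $[1,b]$. Choose a monomial $M$ with all
$\phi_l(M)$ so large that $M$ and all the $Mn$ are steep. By Lemma~\ref{Lem:steep},
the two sides of
\[
L_t(M)L_t(m)=\sum_nt^{\Nn(M,n)/2}a_nL_t(Mn)
\]
have the same truncation at $b$, so they are equal. Now (P2) gives
$a_n\in\Z_{\ge0}[t^{\pm1/2}]$.
\end{proof}

\section{Further results in types B and C}\label{sec:BC}

In this section, $\fg$ is of type $\mathrm B$ or $\mathrm C$, and $\evt$ denotes the
specialization $t^{1/2}\mapsto1$. We use the fact that $\chi_q(L(m))$ is pointed at
$m$ \cite[Theorem 4.1]{FM}.

\subsection{The category $\Cc_\cQ$}

\begin{Thm}[Kashiwara--Oh \cite{KO}]\label{Thm:SW}
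For every Q-datum $\cQ$ for $\fg$, there is a ring isomorphism from
$\cA_t[N_-]/(t^{1/2}-1)$ to the Grothendieck ring of $\Cc_\cQ$ with the following
properties. It sends $f^{\bfw_\cQ}_\gamma$ to the class of the fundamental module at
the vertex of $\Gamma_\cQ$ labeled $\gamma$, and it sends the dual canonical basis
to the classes of the simple modules.
\end{Thm}

\begin{Cor}\label{Cor:CQ}
We have $\evt(L_t(m))=\chi_q(L(m))$ for all $m\in\cM_\cQ$.
\end{Cor}
\begin{proof}
The composite of this isomorphism with $\chi_q$ agrees with $\evt\circ\Phi_\cQ$ on
the generators $f^{\bfw_\cQ}_\gamma$, by Theorems~\ref{Thm:H}\,(1)
and~\ref{Thm:HLO}. So $\evt(L_t(m))$ is the $q$-character of a simple module. It is
pointed at $m$, so this module is $L(m)$.
\end{proof}

\subsection{Restriction from a larger rank}\label{ssec:Levi}
We now follow the method of \cite{FQ}. Let $\widetilde\fg$ be of the same type as
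$\fg$ and of larger rank, so that $I\subset\widetilde I$ and
$\Delta\subset\widetilde\Delta$. Objects attached to $\widetilde\fg$ carry a tilde,
and $\widetilde\epsilon$ is chosen to extend $\epsilon$. A Q-datum for
$\widetilde\fg$ restricts to one for $\fg$. Deleting the letters outside $\Delta_0$
turns a reading for $\widetilde\fg$ into one for $\fg$. We keep the labels of the
remaining positions.

Let $n\mapsto n^\flat$ be the map on monomials which forgets the deleted variables.
Let $\Theta$ be the group generated by the $\widetilde A_l$ with
$\im_l\in\Delta_0$, for which $\widetilde A_l^\flat=A_l$. For a monomial $m$ of
$\widetilde\cY_t$, define an $\bA$-linear map
\[
\rho_m\colon\widetilde\cY_t\to\cY_t,\qquad
\ul n\mapsto\begin{cases}\ul{n^\flat}&\text{if }n\in m\Theta,\\
0&\text{otherwise.}\end{cases}
\]
It commutes with the bar involution and depends only on $m\Theta$. We denote its
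specialization at $t=1$ by the same symbol.

\begin{Lem}[cf.\ \cite{FQ}]\label{Lem:Levi}
For $m\in\cM$, we have $\rho_m(\widetilde L_t(m))=L_t(m)$ and
$\rho_m(\chi_q(\widetilde L(m)))=\chi_q(L(m))$.
\end{Lem}
\begin{proof}
If $x$ and $x'$ are pointed at $n$ and $n'$, then
\begin{equation}\label{eq:rho}
\rho_{nn'}(x*x')=\rho_n(x)*\rho_{n'}(x').
\end{equation}
Indeed, a product of $\widetilde A_l^{-1}$'s lies in $\Theta$ only if each factor
does. The powers of $t$ on both sides are computed from \eqref{eq:YA}, and so they
agree.

Let $\jm\in\Delta_0$. By \eqref{eq:rho}, $\rho_n(\widetilde Z^\jm(n'))$ is
$Z^\jm(n'^\flat)$ if $n'\in n\Theta$, and it is zero otherwise. So
$\rho_n(\widetilde\cK)\subset\cK$ by Lemma~\ref{Lem:screen}. The element
$\rho_{Y_k}(\widetilde F_k)\in\cK$ is pointed at $Y_k^\flat$. By \eqref{eq:ends}, it
is $F_k$ if $\im_k\in\Delta_0$, and $1$ otherwise. Hence
$\rho_n(\widetilde E_t(n))=E_t(n^\flat)$ for every dominant $n$. If $n<m$ and
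$n\notin m\Theta$, then $\rho_m(\widetilde E_t(n))=0$. Thus
$\rho_m(\widetilde L_t(m))$ is a bar-invariant element of $E_t(m)+\cL^+$, and
\eqref{eq:rec} gives the first equality.

For the second, consider the weights of $\widetilde L(m)$ which differ from the
highest weight by a sum of simple roots indexed by $I$. Let $V$ be the sum of their
weight spaces. It is a $U_q(L\fg)$-module with $q$-character
$\rho_m(\chi_q(\widetilde L(m)))$. By the triangular decomposition, it is generated
by the highest weight vector. The raising operators indexed by
$\widetilde I\setminus I$ kill $V$ for weight reasons. So a vector of $V$ killed by
the raising operators of $U_q(L\fg)$ is a multiple of the highest weight vector.
Hence $V$ is simple, and $V\cong L(m)$.
\end{proof}

\begin{Thm}\label{Thm:KL}
If $\fg$ is of type $\mathrm B$ or $\mathrm C$, then $\evt(L_t(m))=\chi_q(L(m))$ for
all $m\in\cM$.
\end{Thm}
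\begin{proof}
Choose $a<b$ such that $m$ involves only variables $Y_{i,p}$ with $a<p\le b$. Take
$\widetilde\fg$ so large that $r\widetilde h^\vee\ge b-a$. Start from any Q-datum
for $\widetilde\fg$, and replace each $\xi_\im$ by the largest integer at most $b$
which is congruent to it modulo $2d_{\bar\im}$. The two defining conditions still
hold, so we get a Q-datum $\widetilde\cQ$. The set $\Gamma_{\widetilde\cQ}$ contains
all the vertices with $b-r\widetilde h^\vee<p\le b$. Thus
$m\in\cM_{\widetilde\cQ}$, and
$\evt(\widetilde L_t(m))=\chi_q(\widetilde L(m))$ by Corollary~\ref{Cor:CQ}. Apply
$\rho_m$ and Lemma~\ref{Lem:Levi}.
\end{proof}

\end{document}
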